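\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dk{d_{\mathrm K}}
\newcommand\T{^{\mathsf T}}

\begin{document}
\sloppy

\title{Sharp rates and tails for the external and internal lengths in Kingman's coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total external length of Kingman's coalescent is asymptotically normal, jointly with the lengths of the branches carrying $2,\ldots,s$ leaves. We show that the total variation error in this limit theorem is asymptotic to an explicit multiple of $\log\log n/\log n$, and that the best normal approximation has an error of exact order $1/\log n$. An explicit infinitely divisible law has a polynomially small error. For each of the lengths we also determine the right tail up to a factor $1+o(1)$, uniformly on the whole half-line, and the moderate deviations to the left.
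\end{abstract}

\section{Introduction and results}

In this paper we find the exact rate in the central limit theorem for the external length of Kingman's coalescent, together with approximations that remain accurate where the normal one fails.

The $n$-coalescent of Kingman (1982) runs through partitions $\pi_n,\ldots,\pi_1$ of $\{1,\ldots,n\}$. It starts from the singletons, and $\pi_{k-1}$ is obtained from $\pi_k$ by merging a uniformly chosen pair of blocks. The time $\tau_k$ spent at level $k$ is exponential with rate $\lambda_k:=\binom k2$. These times are independent of each other and of the partitions. A block of size $r$ is a \emph{branch of order $r$} in the coalescent tree. If $W_{k,r}$ counts such blocks in $\pi_k$, their total length is
\[ L_{n,r}:=\sum_{k=2}^n\tau_kW_{k,r}\ . \]
Thus $L_{n,1}$ is the external length. We fix $s\ge1$ and put
\[ Y_n:=\sqrt n\,\Bigl(L_{n,r}-\frac2r\Bigr)_{1\le r\le s}\ ,\qquad \sigma_n^2:=\frac{4\log n}n\ . \]

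These lengths govern the site frequency spectrum. Fu and Li (1993) computed the mean and variance of $L_{n,1}$. Fu (1995) showed that $\E L_{n,r}=2/r$ for $r<n$, and his formulas give the covariance matrix $\Sigma_n$ of $Y_n$ explicitly. Single external branches were studied by Blum and Fran\c cois (2005) and Caliebe et al (2007). Janson and Kersting (2011) proved that $(L_{n,1}-2)/\sigma_n$ is asymptotically standard normal. Dahmer and Kersting (2015) extended this to
\begin{equation}\label{clt}
\frac{Y_n}{2\sqrt{\log n}}\ \stackrel d\to\ N(0,I)\ ,
\end{equation}
with $I$ the $s\times s$ identity matrix. Neither theorem gives a rate, and we know of no later rate or tail asymptotics. Janson and Kersting also showed that the long external branches, scaled by $\sqrt n$, converge to a Poisson process of intensity $8x^{-3}dx$, and they observed that these branches spoil the normal approximation in practice.

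Our first result builds a better approximation from this Poisson process. Write $\dtv$ and $\dk$ for the total variation and Kolmogorov distances, and $h_n$ for the $n$-th harmonic number. We shall see that $\Sigma_n=8h_nI+O(1)$. Hence we can fix $b>0$ such that
\[ C_n:=\Sigma_n-(8h_n+4-8\log b)I\ \ge\ I \]
for large $n$. (For $s=1$ one may take $b=e^3$, and then $C_n\to4$.) Let $\eta_1,\ldots,\eta_s$ be independent Poisson processes on $(0,\infty)$ with intensity $8x^{-3}dx$. Let $Z_n$ be the sum of an independent $N(0,C_n)$ vector and the vector with coordinates
\[ \int_{2b/\sqrt n}^\infty x\,\bigl(\eta_r(dx)-8x^{-3}dx\bigr)\ ,\qquad 1\le r\le s\ . \]

\begin{theorem}\label{T1}
For every $a<2/5$ and $r\le s$,
\[ \dtv(Y_n,Z_n)=O(n^{-a})\ ,\qquad \dk(Y_{n,r},Z_{n,r})=O(n^{-1/2}\log^5n)\ . \]
\end{theorem}

No normal law comes near this accuracy. The next theorem gives the exact error in \eqref{clt} and shows how far a change of normalization can reduce it.

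\begin{theorem}\label{T2}
Let $r\le s$. As $n\to\infty$,
\begin{align*}
\dtv\Bigl(\frac{Y_n}{2\sqrt{\log n}},N(0,I)\Bigr)&\sim\frac{(s/2e)^{s/2}}{\Gamma(s/2)}\,\frac{\log\log n}{\log n}\ ,\\
\dk\Bigl(\frac{L_{n,r}-2/r}{\sigma_n},N(0,1)\Bigr)&\sim\frac1{\sqrt{8\pi e}}\,\frac{\log\log n}{\log n}\ .
\end{align*}
With $v_n:=4\log n+4\log\log n$ we have $\dtv\bigl(Y_n,N(0,v_nI)\bigr)=O(1/\log n)$. This order is optimal: there is a constant $\kappa>0$, not depending on $r$, such that
\[ \inf_{m\in\mathbb R,\ v>0}\dk\bigl(L_{n,r},N(m,v)\bigr)\sim\frac\kappa{\log n}\ . \]
\end{theorem}

For tail probabilities it is the relative error that matters. Let $\Phi=1-\bar\Phi$ be the standard normal distribution function and
\[ H(x):=\sum_{j\ge2}(2j-1)j(j-1)e^{-\lambda_jx}\ ,\qquad x>0\ . \]
This function behaves like $4x^{-2}$ at $0$ and like $6e^{-x}$ at $\infty$.

\begin{theorem}\label{T3}
For fixed $r$, as $n\to\infty$ and uniformly in $x\ge0$,
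\[ \PP\Bigl(L_{n,r}>\frac2r+x\Bigr)\sim\bar\Phi\Bigl(\frac x{\sigma_n}\Bigr)+\frac{H(x+\sigma_n)}n\ . \]
\end{theorem}

The second term is the contribution of one long branch. It takes over already at $x\approx\sigma_n\sqrt{2\log\log n}$. To the left the picture is different: the tail becomes lighter than the normal approximation predicts.

\begin{theorem}\label{T4}
For fixed $r$, if $x=x_n\to0$ and $x/\sigma_n\to\infty$, then
\[ \log\PP\Bigl(L_{n,r}<\frac2r-x\Bigr)\sim-\frac{nx^2}{16\log(1/x)}\ . \]
\end{theorem}

We do not claim that the exponents in Theorem \ref{T1} are optimal, and we do not determine the left tail for fixed $x$.

These results have counterparts for sums of independent variables. For slow convergence and correction terms under heavy tails see B\"orgers and Greengard (2018) and Lam et al (2011). The form of Theorem \ref{T3} goes back to Nagaev (1969) and, for infinite variance, to Rozovskii (1989). Here the branches are dependent, and the dependence changes the variance by an amount that the theorems detect. Our main tool is an estimate of the characteristic function, obtained by a Lindeberg-type interpolation along the levels of the tree. It does not rely on \eqref{clt}.

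Section \ref{S2} collects facts on blocks and single branches, and Section \ref{S3} treats the characteristic function. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5} and Theorem \ref{T4} in Section \ref{S6}.

Throughout, $n$ is large, $|\cdot|$ is the Euclidean norm, $(x)_j$ is a falling factorial and $\gamma$ is Euler's constant. We write $X\lesssim Y$ for $X=O(Y)$. Implied constants, and the positive constants $c,C$, may depend on $s$ and on other fixed parameters.

\section{Blocks and single branches}\label{S2}

Call a block \emph{small} if its size is at most $s$. Let $W_k:=(W_{k,r})_{r\le s}$ and $m_k:=\E W_k$, and let $S_k$ be the number of small blocks of $\pi_k$.

The block sizes of $\pi_k$, in random order, form a uniform composition of $n$ into $k$ parts (Kingman 1982). Hence for $k\ge2$
\begin{equation}\label{mean}
m_{k,r}=\frac{k(k-1)(n-k)_{r-1}}{(n-1)_r}=\frac{k^2}n\Bigl(1+O\Bigl(\frac kn+\frac1k\Bigr)\Bigr)\ ,\qquad m_{k,r}\le\frac{k^2}n\ .
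\end{equation}

\begin{lemma}\label{L5}
For $j\ge1$, and for $\lambda\ge0$ in a bounded set,
\[ \E(S_k)_j\le\Bigl(\frac{sk^2}n\Bigr)^j,\qquad \E|W_k-m_k|^2\lesssim\frac{k^2}n\ ,\qquad \E e^{\lambda|W_k-m_k|}\le Ce^{C\lambda^2k^2/n}\ . \]
\end{lemma}

\begin{proof}
After subtracting $1$ from each part, a uniform composition is a Dirichlet compound multinomial vector. Such vectors are negatively associated (Joag-Dev and Proschan 1983). So the number $N_r$ of parts of size at most $r$ is a sum of negatively associated indicators. This gives $\E(N_r)_j\le(\E N_r)^j$, $\mathbf{Var}\,N_r\le\E N_r$, and
\[ \E e^{\lambda(N_r-\E N_r)}\le\exp\bigl((e^\lambda-1-\lambda)\E N_r\bigr)\ ,\qquad\lambda\in\mathbb R\ . \]
Now use $S_k=N_s$, $W_{k,r}=N_r-N_{r-1}$, \eqref{mean} and H\"older's inequality.
\end{proof}

Let $R_k$ be the length of a given external branch in a $k$-coalescent, with $R_1=0$. Put $u_k(t):=\E e^{itR_k}$ and $\chi_k(t):=u_k(t)-1-it\E R_k$. The branch takes part in the first merger with probability $2/k$. Therefore
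\begin{equation}\label{rec}
u_k(t)=\Bigl(1-\frac{it}{\lambda_k}\Bigr)^{-1}\Bigl(u_{k-1}(t)+\frac2k\bigl(1-u_{k-1}(t)\bigr)\Bigr)\ ,
\end{equation}
and induction gives, for $k\ge2$,
\begin{equation}\label{mom}
\E R_k=\frac2k\ ,\qquad\E R_k^2=\frac{8(h_k-1)}{k(k-1)}\ ,\qquad|\chi_k(t)|\lesssim\frac{t^2\log k}{k^2}\ .
\end{equation}
Let $N(x)$ be the number of blocks of a $k$-coalescent at time $x$. By Tavar\'e (1984),
\[ \E N(x)=\sum_{j\ge1}(2j-1)\rho_{k,j}e^{-\lambda_jx}\ ,\qquad\rho_{k,j}:=\prod_{i=0}^{j-1}\frac{k-i}{k+i}\ . \]
Note that $\max(0,1-j^2/k)\le\rho_{k,j}\le1$. A given leaf is still unmerged at level $j$ with probability $(j)_2/(k)_2$, and $\E(N(x))_2=-2\frac d{dx}\E N(x)$. Thus
\begin{align}
\PP(R_k>x)&=\frac1{(k)_2}\sum_{j\ge2}(2j-1)j(j-1)\rho_{k,j}e^{-\lambda_jx}\ ,\label{mix}\\
\chi_k(t)&=-\frac{2t^2}{(k)_2}\sum_{j\ge2}\frac{(2j-1)\rho_{k,j}}{\lambda_j-it}\ .\label{chi}
\end{align}
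Comparing the unimodal summands of $H$ and $H'$ with integrals, we also get
\begin{equation}\label{H}
H(x)=4x^{-2}+O(x^{-3/2})\quad(x\le1)\ ,\qquad|H'(x)|\lesssim\Bigl(1+\frac1x\Bigr)H(x)\quad(x>0)\ .
\end{equation}

Let $\beta_{k,r}$ be the expected number of blocks of size $r$ born at level $k$. For $r=1$ the only nonzero value is $\beta_{n,1}=n$. For $2\le r\le s$, Lemma \ref{L5} gives $\beta_{k,r}\le\E(S_{k+1})_2/(k+1)_2\lesssim k^2/n^2$. The mean measure of the lengths of the branches of order $r$ is $\mu_r:=\sum_k\beta_{k,r}\PP(R_k\in\cdot\,)$. Put
\[ \Psi_r(t):=\int(e^{itz}-1-itz)\,\mu_r(dz)=\sum_k\beta_{k,r}\chi_k(t)\ . \]

\begin{lemma}\label{L6}
Let $r\le s$.

\emph{(i)} For all $x>0$ we have $\mu_r(x,\infty)\le H(x)/(n-1)\lesssim1/(nx^2)$. Uniformly in $x\ge n^{-1/2}$ we have $n\mu_r(x,\infty)=H(x)\bigl(1+O(n^{-1/2}\log n)\bigr)$.

\emph{(ii)} $\int z^2\mu_r(dz)=2\sigma_n^2+O(1/n)$ and $\int_{z\le n^{-1/2}}z^2\mu_r(dz)=\sigma_n^2+O(1/n)$.

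\emph{(iii)} For real $t$,
\[ \Psi_r(t)=-\frac{t^2}2\int z^2\mu_r(dz)-\frac{2t^2}nD(t)+O\Bigl(\frac{|t|^3\log^2n}{n^2}\Bigr)\ , \]
where $D$ does not depend on $n$ or $r$, $|D(t)|\lesssim|t|$, and
\[ D(t)=2-4\gamma-2\log(2|t|)+i\pi\,\mathrm{sgn}\,t+O(1/|t|)\ . \]
\end{lemma}

\begin{proof}
A block of $\pi_k$ survives to level $2$ with probability $2/(k)_2$, and $m_{2,r}=2/(n-1)$. Hence $\sum_k\beta_{k,r}/(k)_2=1/(n-1)$. For $w_j:=\sum_k\beta_{k,r}\rho_{k,j}/(k)_2$ it follows that
\begin{equation}\label{w}
0\le\frac1{n-1}-w_j\lesssim\min\Bigl(\frac1n,\frac{j^2\log n}{n^2}\Bigr)\ .
\end{equation}
By \eqref{mix}, $\mu_r(x,\infty)=\sum_j(2j-1)j(j-1)w_je^{-\lambda_jx}$. This falls short of $H(x)/(n-1)$ by $O(|H'(x)|n^{-2}\log n)$, and (i) follows from \eqref{H}.

By \eqref{mom},
\[ \int z^2\mu_r(dz)=\frac{8(h_n-1)}{n-1}-8\sum_k\frac{\beta_{k,r}(h_n-h_k)}{(k)_2}\ , \]
and the last sum is $O(1/n)$. By (i) and \eqref{H}, the range $z>n^{-1/2}$ contributes $\sigma_n^2+O(1/n)$ to the integral. This proves (ii).

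For (iii) define
\[ D(t):=\sum_{j\ge2}(2j-1)\Bigl(\frac1{\lambda_j-it}-\frac1{\lambda_j}\Bigr)\ . \]
The terms are $O(|t|j^{-3})$, so the expansion of $\Psi_r$ follows from \eqref{chi} and \eqref{w}. With $\omega:=(\frac14+2it)^{1/2}$ we have
\[ \frac{2j-1}{\lambda_j-it}=\frac2{j-\frac12+\omega}+\frac2{j-\frac12-\omega}\ . \]
In terms of the digamma function $\digamma$ this gives
\[ D(t)=2-4\gamma-2\digamma(\tfrac32+\omega)-2\digamma(\tfrac32-\omega)\ . \]
For large $|t|$ both arguments lie in a sector where $\digamma(z)=\log z-\frac1{2z}+O(|z|^{-2})$. Their sum is $3$, and their logarithms add up to $\log(2-2it)$. This yields the formula for $D$, which is trivial for bounded $t$.
\end{proof}

\section{The characteristic function}\label{S3}

For $t\in\mathbb R^s$ let $J:=\sum_rt_rL_{n,r}$, $\varphi(t):=\E e^{i(J-\E J)}$ and $\theta:=|t|$. The next proposition says that, apart from a quadratic correction, the branches behave like the points of independent Poisson processes.

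\begin{proposition}\label{P7}
There are real symmetric matrices $\Xi_n=O(1/n)$ such that for every sufficiently large constant $C_0$
\begin{equation}\label{key}
\varphi(t)=\exp\Bigl(\sum_r\Psi_r(t_r)-\frac12t\T\Xi_nt\Bigr)+O\Bigl(\frac{\theta^2\log^2n}{n^{3/2}}\Bigr)\ ,\qquad\theta\le C_0\sqrt n\ ,
\end{equation}
and
\begin{equation}\label{mid}
|\varphi(t)|\lesssim\frac{\theta^3\log^2n}{n^2}\ ,\qquad C_0\sqrt n\le\theta\le\sqrt n\log n\ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta\le\sqrt n\log n$. Put $t_r:=0$ for $r>s$, and $t(B):=t_{\#B}$ for a set $B$ of leaves. Let $\E_k$ denote conditional expectation given $\pi_n,\ldots,\pi_k$ and $\tau_n,\ldots,\tau_{k+1}$. Let $J_k:=\sum_{j>k}\tau_j\langle t,W_j\rangle$.

\emph{Step 1: the conditional mean.} From level $k$ on, the blocks of $\pi_k$ act as the leaves of a $k$-coalescent. By exchangeability and $\E L_{k,j}=2/j$, a given set of $j<k$ of them is carried by a branch of expected length $c_{k,j}:=2/(j\binom kj)$. Thus
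\begin{equation}\label{Q}
\E_kJ=J_k+\frac2k\langle t,W_k\rangle+Q_k\ ,\qquad Q_k:=\sum_{2\le j<k}c_{k,j}\sum_{\mathcal A\subseteq\pi_k,\ \#\mathcal A=j}t\bigl({\textstyle\bigcup}\mathcal A\bigr)\ .
\end{equation}
Only families of at most $s$ small blocks contribute to $Q_k$.

Fix $k$, and let $A,A'$ be the blocks of $\pi_k$ that merge next. Abbreviate
\[ S:=S_k\ ,\quad\varepsilon:=\frac\theta k\ ,\quad\omega:=\frac{(S)_2}{k^2}\ ,\quad q:=Q_{k-1}-Q_k\ ,\quad\nu:=\frac{2t(A\cup A')}{k-1}\ ,\quad d:=q+\nu\ . \]
Let $I_1$ be the indicator that $A$ or $A'$ is small, and $I_2$ the indicator that both are. Then $\E_kI_1\le2S/k$ and $\E_kI_2\le2\omega$. Since $\E_k(t(A)+t(A'))=2\langle t,W_k\rangle/k$, the martingale property of \eqref{Q} reduces to
\begin{equation}\label{d0}
\E_kd=0\ .
\end{equation}
For $j\le s$ we have $c_{k,j}\lesssim k^{-j}$ and $|c_{k-1,j}-c_{k,j}|\lesssim k^{-j-1}$. Treating separately the families that do and do not involve $A$ or $A'$, we get
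\begin{equation}\label{q}
|q|\lesssim\varepsilon\Bigl(\omega+\frac{S-1}kI_1\Bigr)\ ,\qquad|\nu|\lesssim\varepsilon I_2\ .
\end{equation}
Consequently
\begin{equation}\label{q2}
\E_k(q^2+\nu^2)\lesssim\varepsilon^2\omega\ ,\qquad\E_k(|d|I_1)\lesssim\varepsilon\omega\ .
\end{equation}

\emph{Step 2: the interpolation.} Define
\[ G_k:=e^{iQ_k}\prod_{B\in\pi_k}u_k(t(B))\ ,\qquad\varphi_k:=\E\bigl(e^{i(J_k-\E J)}G_k\bigr)\ . \]
Then $\varphi_1=\varphi(t)$. Also $\varphi_n=e^{-2it_1}u_n(t_1)^n$, so that by \eqref{mom}
\begin{equation}\label{end}
\varphi_n=\exp\bigl(n\chi_n(t_1)+2t_1^2/n+O(\theta^3n^{-2}\log n)\bigr)\ .
\end{equation}
To compare $\varphi_{k-1}$ with $\varphi_k$ we compare $G_k$ with $G_k':=\E_k(e^{i\tau_k\langle t,W_k\rangle}G_{k-1})$. Write
\[ u_B:=u_{k-1}(t(B))\ ,\qquad\chi:=\chi_{k-1}(t(A\cup A'))\ ,\qquad U:=e^{iq}(1+i\nu+\chi)\ . \]
By the definitions and \eqref{rec}, with $B$ ranging over $\pi_k$,
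\begin{align}
G_k'&=e^{iQ_k}\Bigl(1-\frac{i\langle t,W_k\rangle}{\lambda_k}\Bigr)^{-1}\,\E_k\Bigl(U\prod_{B\ne A,A'}u_B\Bigr)\ ,\label{G1}\\
G_k&=e^{iQ_k}\prod_B\Bigl(1-\frac{it(B)}{\lambda_k}\Bigr)^{-1}\,\prod_B\Bigl(u_B+\frac2k(1-u_B)\Bigr)\ .\label{G2}
\end{align}
All factors have modulus at most $1$. We have $|1-u_B|\lesssim\varepsilon$, and $u_B=1$ unless $B$ is small. Moreover $|\chi|\lesssim\varepsilon^2I_2\log k$, so by \eqref{q2}
\begin{equation}\label{U}
\E_k|U-1-id|\lesssim\varepsilon^2\omega\log k\ .
\end{equation}

\emph{Step 3: a bound for all levels.} We claim that
\begin{equation}\label{crude}
|G_k'-G_k|\lesssim\varepsilon^2\omega\log k\ .
\end{equation}
For real $x,y$ we have $|(1-ix-iy)^{-1}-(1-ix)^{-1}(1-iy)^{-1}|\le|xy|$. By induction, the middle factors of \eqref{G1} and \eqref{G2} differ by $O(\varepsilon^2\omega)$. Next, \eqref{d0} and \eqref{q2} give
\[ \E_k\Bigl(d\prod_{B\ne A,A'}u_B\Bigr)=\E_k\Bigl(d\,(1-u_Au_{A'})\prod_{B\ne A,A'}u_B\Bigr)=O(\varepsilon^2\omega)\ . \]
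In view of \eqref{U} we may therefore replace $U$ by $1$ in \eqref{G1}. Finally let $f(p):=\prod_B(u_B+p(1-u_B))$, so that $|f''|\lesssim\varepsilon^2(S)_2$ on $[0,1]$. Both $f(2/k)$ and $\E_k\prod_{B\ne A,A'}u_B$ equal $f(0)+2f'(0)/k+O(\varepsilon^2\omega)$; for the latter, write $1=u_B+(1-u_B)$ for $B=A,A'$ and expand. This proves \eqref{crude}.

\emph{Step 4: an expansion for large levels.} Let $k>K:=\sqrt n+C_1\theta$, with $C_1$ a large constant. Then $\varepsilon$ is small. The numbers $y_B:=1/u_B-1$ vanish unless $B$ is small, and
\[ |y_B|\lesssim\varepsilon\ ,\qquad y_B=-\frac{2it(B)}{k-1}+O(\varepsilon^2\log k)\ . \]
We have
\[ \frac{G_k'}{G_k}=\frac{\prod_B(1-it(B)/\lambda_k)}{1-i\langle t,W_k\rangle/\lambda_k}\cdot\frac{\E_k\bigl(U(1+y_A)(1+y_{A'})\bigr)}{\prod_B(1+2y_B/k)}\ . \]
Let $\sum^*$ denote summation over unordered pairs of distinct blocks. Up to errors $O(\varepsilon^3\omega\log k)$, the first fraction is $1-\lambda_k^{-2}\sum^*t(B)t(B')$, and the second denominator is
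\[ 1+\frac2k\sum y_B+\frac4{k^2}\sum\nolimits^*y_By_{B'}\ . \]
By \eqref{d0}--\eqref{q2} and \eqref{U}, the second numerator is, up to the same error,
\[ 1+\frac2k\sum y_B+\frac1{\lambda_k}\sum\nolimits^*y_By_{B'}+\E_k\Bigl(\chi-\frac{q^2}2-q\nu+id\,(y_A+y_{A'})\Bigr)\ . \]
The first order terms cancel, and we obtain
\begin{equation}\label{fine}
G_k'=G_k\bigl(1+\E_k\chi+P_k+O(\varepsilon^3\omega\log k)\bigr)\ ,
\end{equation}
where
\begin{align*}
P_k:={}&-\Bigl(\frac1{\lambda_k^2}+\frac4{(k-1)^2}\Bigl(\frac1{\lambda_k}-\frac4{k^2}\Bigr)\Bigr)\sum\nolimits^*t(B)t(B')\\
&+\E_k\Bigl(\frac{2d\,(t(A)+t(A'))}{k-1}-\frac{q^2}2-q\nu\Bigr)\ .
\end{align*}
This is a real quadratic form in $t$, and $|P_k|\lesssim\varepsilon^2\omega$. We use it for all $k>\sqrt n$.

\emph{Step 5: concentration.} Let $k>\sqrt n$. Consider a polynomial $p$ in $s$ variables, with degree and coefficients bounded uniformly in $k$ and $n$, which vanishes at $0$ and at the points $e_r/k$, where $e_r$ are the unit vectors. Its linear coefficients are $O(1/k)$, so $|\nabla p(x)|\lesssim|x|+1/k$ on $[0,1]^s$. By Lemma \ref{L5} and Cauchy--Schwarz,
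\begin{equation}\label{conc}
\E\bigl|p(W_k/k)-\E p(W_k/k)\bigr|\lesssim k^{-2}\,\E\bigl(|W_k-m_k|(S_k+|m_k|+1)\bigr)\lesssim kn^{-3/2}\ .
\end{equation}

The conditional probability of $\#(A\cup A')=r$ is of the form $p(W_k/k)$, for $r\le s$. So is each coefficient of the quadratic form $k^2P_k$. To see this, classify mergers by the sizes of $A$ and $A'$, lumping together all sizes above $s$. The probability of each class is a polynomial in $W_k/k$ with bounded coefficients. Further, $Q_k$ is a linear combination of terms $c_{k,j}\prod_r\binom{W_{k,r}}{j_r}$ with $\sum j_r=j$. Each term is a fixed polynomial in $W_k/k$, plus $1/k$ times a polynomial with bounded coefficients. Hence, within each class, $kq$ and $k\nu$ are linear forms in $t$ whose coefficients are polynomials in $W_k/k$ with bounded coefficients. Finally, every term of $P_k$ vanishes if there is at most one small block.

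\emph{Step 6: summation.} Define the numbers
\[ \alpha_k:=\sum_{r=2}^s\beta_{k-1,r}\chi_{k-1}(t_r)+1_{\{k>\sqrt n\}}\E P_k\ . \]
Since $\E\omega\lesssim k^2/n^2$ and $\mathrm{Re}\,\chi_{k-1}\le0$, we have $|\alpha_k|\lesssim\theta^2n^{-2}\log n$ and $\mathrm{Re}\,\alpha_k\le C\theta^2/n^2$. Using \eqref{crude} for $k\le K$, and \eqref{fine} and \eqref{conc} for $k>K$, we get
\[ |\varphi_{k-1}-e^{\alpha_k}\varphi_k|\lesssim\begin{cases}\theta^2n^{-2}\log n\ ,&k\le K\ ,\\ (\theta^2n^{-3/2}+\theta^3n^{-2})k^{-1}\log n+|\alpha_k|^2\ ,&k>K\ .\end{cases} \]
Summing over $k$ gives, for every $l\le n$,
\begin{equation}\label{tele}
\bigl|\varphi(t)-e^{\alpha_2+\cdots+\alpha_l}\varphi_l\bigr|\lesssim e^{C\theta^2l/n^2}\bigl(\theta^2n^{-3/2}+\theta^3n^{-2}\bigr)\log^2n\ .
\end{equation}
Take $l=n$ and define $\Xi_n$ by $-\frac12t\T\Xi_nt=2t_1^2/n+\sum_{k>\sqrt n}\E P_k$. Then \eqref{end} yields \eqref{key}.

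For \eqref{mid} take $l=\lfloor n/\log^2n\rfloor$, so that $\theta^2l/n^2\le1$. It remains to bound $\varphi_l$. Choose $r$ with $|t_r|\ge\theta/\sqrt s$. The terms of \eqref{chi} with $2\sqrt\theta\le j\le\sqrt{l/2}$ show that $\mathrm{Re}\,\chi_l(t_r)\le-c\theta^2l^{-2}\log n$. Since $|\mathrm{Im}\,u_l(t_r)|\le2\theta/l$, we get $|u_l(t_r)|\le\exp(-c\theta^2l^{-2}\log n)$, with a smaller $c$. By \eqref{mean} and Lemma \ref{L5}, $\PP(W_{l,r}<l^2/2n)\lesssim n/l^2$. Therefore
\[ |\varphi_l|\le\E|u_l(t_r)|^{W_{l,r}}\lesssim n^{-cC_0^2/2}+n^{-1}\log^4n\ , \]
where $c$ does not depend on $C_0$. For large $C_0$ this gives \eqref{mid}.
\end{proof}

There is no need to compute $\Xi_n$. Dividing \eqref{key} by $\theta^2$ and letting $t\to0$ gives
\[ \frac1n\Sigma_n=\mathrm{diag}\Bigl(\int z^2\mu_r(dz)\Bigr)+\Xi_n+O(n^{-3/2}\log^2n)\ . \]
In particular $\Sigma_n=8(\log n)I+O(1)$. By Lemma \ref{L6}, for $t=\sqrt n\,\xi$ with $|\xi|\le C_0$,
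\begin{equation}\label{expo}
\sum_r\Psi_r(t_r)-\frac12t\T\Xi_nt=-\frac12\xi\T\Sigma_n\xi-2\sum_r\xi_r^2D(t_r)+O\Bigl(\frac{|\xi|^2\log^2n}{\sqrt n}\Bigr)\ .
\end{equation}
The real part of the left side is bounded above. Inserting the formula for $D$, we arrive at
\begin{equation}\label{closed}
\E e^{i\langle\xi,Y_n\rangle}=\exp\Bigl(-\frac12\xi\T V_n\xi+\sum_r\psi(\xi_r)\Bigr)+O\Bigl(\frac{|\xi|\log^2n}{\sqrt n}\Bigr)\ ,\qquad|\xi|\le C_0\ ,
\end{equation}
where
\begin{align*}
\psi(x)&:=4x^2\log|x|-2\pi ix|x|\ ,\\
V_n&:=\Sigma_n-(4\log n+16\gamma+8\log2-8)I=4(\log n)I+O(1)\ .
\end{align*}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

The vector $Y_n$ need not have a density, so we first discard an unlikely event. Let $x_j:=j/(s+1)$ and $k_j:=\lfloor x_jn\rfloor$ for $1\le j\le s$. By \eqref{mean}, $m_{k_j}/n\to\bigl(x_j^2(1-x_j)^{r-1}\bigr)_{r\le s}$, and these $s$ limits are linearly independent. For a small constant $\delta>0$ let
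\[ \Omega:=\{|W_{k_j}-m_{k_j}|\le\delta n\text{ for all }j\}\ . \]
By Lemma \ref{L5}, $\PP(\Omega^c)=O(1/n)$. The increments of $(W_k)$ are bounded. Hence on $\Omega$ there are, for every $\xi$, at least $cn$ levels with $|\langle\xi,W_k\rangle|\ge cn|\xi|$. Integrating out the exponential times gives
\begin{equation}\label{high}
\bigl|\E(e^{i\langle\xi,Y_n\rangle};\Omega)\bigr|\le(1+c|\xi|^2/n)^{-cn}\ .
\end{equation}
The right side has $L^2$ norm $O(1/n)$ on $\{|\xi|>\log n\}$. In particular the measure $\PP(Y_n\in\cdot\,;\Omega)$ has a square integrable density.

Next we pass from $L^2$ to $L^1$. Let $\Pi(y):=\prod_r(1+|y_r|)$. Let $p$ be a nonnegative function with integral $1-O(1/n)$, at most $1$, and let $q$ be a real function with integral $1$. The set $\{\Pi\le R\}$ has volume $O(R\log^sR)$ for $R\ge2$. Moreover
\[ \int_{\Pi>R}p\le\int_{\Pi>R}q+\int_{\Pi\le R}|p-q|\ . \]
Therefore, for $\alpha>0$,
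\begin{equation}\label{L1}
\|p-q\|_1\lesssim(R\log^sR)^{1/2}\|p-q\|_2+R^{-\alpha}\int\Pi^\alpha|q|\ .
\end{equation}

Finally, the expansion of the exponential integral $E_3$ at $0$ gives, for $\varepsilon>0$,
\begin{equation}\label{levy}
\int_\varepsilon^\infty(e^{ixz}-1-ixz)\frac{8\,dz}{z^3}=\psi(x)+(4\log\varepsilon+4\gamma-6)x^2+O(\varepsilon|x|^3)\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{levy} with $\varepsilon=2b/\sqrt n$ and the definition of $C_n$,
\[ \E e^{i\langle\xi,Z_n\rangle}=\exp\Bigl(-\frac12\xi\T V_n\xi+\sum_r\psi(\xi_r)+O\Bigl(\frac{|\xi|^2+|\xi|^3}{\sqrt n}\Bigr)\Bigr)\ . \]
This is $O(1/n)$ for $1\le|\xi|\le\log n$. Since $C_n\ge I$, its modulus is always at most $e^{-|\xi|^2/2}$. Together with \eqref{closed} and \eqref{mid} we obtain
\[ \bigl|\E e^{i\langle\xi,Y_n\rangle}-\E e^{i\langle\xi,Z_n\rangle}\bigr|\lesssim(|\xi|+|\xi|^3)n^{-1/2}\log^2n\ ,\qquad|\xi|\le\log n\ . \]
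For larger $|\xi|$ the difference is $O(1/n)$, by \eqref{high}. The densities of $Z_{n,r}$ are uniformly bounded, so Esseen's smoothing inequality with cutoff $\sqrt n$ gives the bound for $\dk$.

Let $p$ be the density of $\PP(Y_n\in\cdot\,;\Omega)$ and $q$ that of $Z_n$. By Plancherel's theorem and \eqref{high}, $\|p-q\|_2\lesssim n^{-1/2}\log^Cn$. Fix $1<\alpha<2$. The jumps below $1$ contribute a variance $O(\log n)$ to $Z_{n,r}$, and the remaining jumps have a bounded $\alpha$-th moment. By independence of the $\eta_r$ and the Gaussian part, $\E\,\Pi(Z_n)^\alpha\lesssim\log^Cn$. Now \eqref{L1} with $R=n^{1/(2\alpha+1)}$ gives
\[ \dtv(Y_n,Z_n)\lesssim n^{-\alpha/(2\alpha+1)}\log^Cn\ . \]
The exponent tends to $2/5$ as $\alpha\uparrow2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $v:=v_n$ and $A_n:=V_n+(4\log v-v)I$. The choice of $v$ makes $A_n$ bounded. We have $\psi(x/\sqrt v)=(\psi(x)-2x^2\log v)/v$. So at the argument $\xi/\sqrt v$ the exponent in \eqref{closed} equals $-|\xi|^2/2+w(\xi)$, where
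\[ w(\xi):=\frac1v\Bigl(\sum_r\psi(\xi_r)-\frac12\xi\T A_n\xi\Bigr)\ . \]
For $|\xi|\le C_0\sqrt v$ we have $\mathrm{Re}\,w\le|\xi|^2/4$ and $|w|\lesssim(1+|\xi|^3)/v$. Thus
\[ e^{-|\xi|^2/2}|e^w-1-w|\lesssim v^{-2}(1+|\xi|^6)e^{-|\xi|^2/4}\ . \]
Let $p$ be the density of $\PP(Y_n/\sqrt v\in\cdot\,;\Omega)$, and let $q$ have Fourier transform $e^{-|\xi|^2/2}(1+w(\xi))$. By \eqref{closed}, \eqref{mid} and \eqref{high}, $\|p-q\|_2\lesssim v^{-2}$.

Let $g$ have Fourier transform $\psi(x)e^{-x^2/2}$, and let $p_0$ be the density of $N(0,I)$. Then
\[ q(y)=p_0(y)+\frac1v\Bigl(\sum_rg(y_r)\prod_{j\ne r}\Phi'(y_j)+\frac12\sum_{j,r}(A_n)_{jr}\,\partial_j\partial_rp_0(y)\Bigr)\ . \]
Letting $\varepsilon\to0$ in \eqref{levy} shows that $g(y)$ equals
\[ \int_0^\infty\Bigl(\Phi'(y-z)-\Phi'(y)+z\Phi''(y)-\frac{z^2}2\Phi'''(y)1_{\{z\le1\}}\Bigr)\frac{8\,dz}{z^3}+(4\gamma-6)\Phi'''(y)\ . \]
Hence $\int(1+|y|)^{3/2}|g(y)|\,dy<\infty$. Applying \eqref{L1} with $R=v$ and $\alpha=3/2$, we obtain the expansion
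\begin{equation}\label{edge}
\|p-q\|_1=o(1/v)\ .
\end{equation}
In particular $\dtv(Y_n,N(0,vI))=O(1/\log n)$.

Put $\delta:=\log\log n/\log n$. Up to $O(1/\log n)=o(\delta)$ in total variation, $Y_n/(2\sqrt{\log n})$ therefore has the law $N(0,(1+\delta)I)$. Differentiation with respect to $\delta$ gives
\begin{align*}
\dtv\bigl(N(0,(1+\delta)I),N(0,I)\bigr)&\sim\frac\delta4\int\bigl||y|^2-s\bigr|\,p_0(y)\,dy=\delta\,\frac{(s/2e)^{s/2}}{\Gamma(s/2)}\ ,\\
\dk\bigl(N(0,1+\delta),N(0,1)\bigr)&\sim\frac\delta2\max_yy\Phi'(y)=\frac\delta{\sqrt{8\pi e}}\ .
\end{align*}
These are the first two claims.

For the last claim let $G(y):=\int_{-\infty}^yg$. By \eqref{edge}, the distribution function of $Y_{n,r}/\sqrt v$ is $\Phi+v^{-1}\bigl(G+\frac12(A_n)_{rr}\Phi''\bigr)+o(1/v)$, uniformly. A normal distribution function within $O(1/v)$ of it has mean $O(1/v)$ and variance $1+O(1/v)$. It thus has the form $\Phi+v^{-1}(a\Phi'+a'\Phi'')+O(v^{-2})$ with bounded $a,a'$, and all bounded $a,a'$ occur. So the claim holds with
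\[ \kappa:=\tfrac14\min_{a,a'}\|G-a\Phi'-a'\Phi''\|_\infty\ . \]
This constant is positive, because $\psi$ is not a polynomial.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Take $s=r$ and write $X:=L_{n,r}-2/r$, $\mu:=\mu_r$ and $\sigma:=\sigma_n$. Let $a:=x/\sigma$ and $y:=x\sqrt n=2a\sqrt{\log n}$. It suffices to consider sequences $x=x_n$ of the following three types.

\medskip
\emph{Case 1: $a$ is bounded.} Then $H(x+\sigma)/n\lesssim1/\log n$, and Theorem \ref{T2} applies.

\medskip
\emph{Case 2: $a\to\infty$ and $x\le\frac14\log n$.} Here $H(x+\sigma)\sim H(x)$ by \eqref{H}. We have to show that $\PP(X>x)\sim p:=\bar\Phi(a)+H(x)/n$. Note that $p\gtrsim y^{-2}$ if $x\le1$, and $p\gtrsim n^{-5/4}\ge y^{-5/2}$ if $x>1$.

For real $t=\sqrt n\,\xi$ put $\Theta(t):=\Psi_r(t)+\frac12(\sigma^2-(\Xi_n)_{rr})t^2$. We have $D(t)=-2\log(1+|t|)+O(1)$. So for $|\xi|\le1$, \eqref{expo} gives
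\[ \Theta(t)=4\xi^2\Bigl(\log\frac{1+|t|}{\sqrt n}+O(1)\Bigr)=O(|\xi|^{7/4})\ . \]
Now \eqref{key} yields
\begin{equation}\label{lin}
\E e^{itX}=e^{-\sigma^2t^2/2}(1+\Theta(t))+O\bigl(|\xi|^{7/2}+\xi^2n^{-1/2}\log^2n\bigr)\ .
\end{equation}
This holds for $|\xi|>1$ as well, because $|\Theta(t)|\lesssim\sigma^2t^2$ makes the main term bounded.

Let $h:=\min(x,1)\,y^{-1/10}$ and $f(z):=f_0((z-x)/h)$. Here $f_0$ is a fixed smooth function increasing from $0$ to $1$, either on $[-1,0]$ or on $[0,1]$. The two choices bound the indicator of $(x,\infty)$ from above and below. So it is enough to prove $\E f(X)\sim p$.

A finite signed measure $m$ of total mass zero satisfies
\[ \Bigl|\int f\,dm\Bigr|\le\int|\hat m(t)|\,|\widehat{f_0'}(ht)|\,\frac{dt}{|t|}\ . \]
Let $N$ be standard normal and $F(z):=\E f(z+\sigma N)$. Then \eqref{lin} gives
\begin{equation}\label{test}
\begin{split}
\E f(X)={}&F(0)+\int\bigl(F(z)-F(0)-zF'(0)\bigr)\mu(dz)-\frac{\sigma^2-(\Xi_n)_{rr}}2F''(0)\\
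&+O\bigl((h\sqrt n)^{-7/2}+(h\sqrt n)^{-2}n^{-1/2}\log^2n\bigr)\ .
\end{split}
\end{equation}
If $x\le1$, then $h\sqrt n=y^{9/10}$ and $y\le\sqrt n$, so the error is $o(y^{-2})$. If $x>1$, then $h\sqrt n\ge n^{0.44}$, so it is $o(n^{-5/4})$. In both cases it is $o(p)$.

The term $F(0)$ lies between the two values $\bar\Phi(a(1\pm y^{-1/10}))$. If $a\le y^{1/40}$, both are asymptotic to $\bar\Phi(a)$. Otherwise both, and $\bar\Phi(a)$ too, are $O(\exp(-y^{1/20}/4))$. Thus
\begin{equation}\label{t1}
F(0)=\bar\Phi(a)+o(p)\ .
\end{equation}

Next let $\ell:=(\min(x,1)/\sigma)^{1/2}$, which tends to infinity. On $\{|N|\le\ell\}$ the function $f(\,\cdot+\sigma N)$ passes from $0$ to $1$ within distance $h+\sigma\ell=o(\min(x,1))$ of $x$. Hence Lemma \ref{L6}(i) and \eqref{H} give
\begin{equation}\label{t2}
\int_{z>x/2}F(z)\,\mu(dz)=(1+o(1))\frac{H(x)}n+O\Bigl(\frac{\bar\Phi(\ell)}{y^2}\Bigr)=\frac{H(x)}n+o(p)\ .
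\end{equation}
For $x>1$ we used that $\bar\Phi(\ell)$ is smaller than any power of $n$.

It remains to bound the other terms in \eqref{test}. The function $F$ is an average of the functions $\Phi((z-x')/\sigma)$ with $|x'-x|\le h$. So
\[ |F^{(j)}(z)|\lesssim\sigma^{-j}e^{-a^2/40}\ ,\qquad z\le x/2\ ,\quad0\le j\le3\ . \]
On $z\le n^{-1/2}$ we expand $F$ to third order. By Lemma \ref{L6}(ii), the second order term cancels the last main term of \eqref{test} up to $O(|F''(0)|/n)$. The remainder is controlled by $\int_{z\le n^{-1/2}}z^3\mu(dz)\lesssim n^{-3/2}$. On $n^{-1/2}<z\le x/2$ we expand to second order and use that $\int z^2\mu(dz)\lesssim n^{-1}\log y$ over this range. On $z>x/2$ the terms $F(0)+zF'(0)$ contribute $O(e^{-a^2/40}/(n\sigma^2))$. Altogether the remaining terms are of order at most
\[ \frac{\log y}{\log n}\,e^{-a^2/40}\ . \]
If $a^2\le\log\log n$, this is $O(\log\log n/\log n)$, while $\bar\Phi(a)\gtrsim(\log n)^{-2/3}$. If $a^2>\log\log n$, it is $O(y^{-2}a^4e^{-a^2/40})$. This is $o(y^{-2})$, and for $x>1$ it is smaller than any power of $n$. So these terms are $o(p)$, and \eqref{t1} and \eqref{t2} finish this case.

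\medskip
\emph{Case 3: $x\ge\frac14\log n$.} Here we must show that $\PP(X>x)\sim6e^{-x}/n$. Let $\Omega'$ be the event that $W_{k,r}>0$ for some $k\le20$. It has probability $O(1/n)$ by \eqref{mean}. Let $\Lambda:=\sum_{k\ge2}W_{k,r}/\lambda_k$. We first show that
\begin{equation}\label{Lam}
\E e^{6\Lambda}=O(1)\ ,\qquad\E(e^{6\Lambda};\Omega')=O(1/n)\ .
\end{equation}
With $l_k:=\lceil2erk^2/n+\sqrt k\,\rceil$, Lemma \ref{L5} gives
\[ \PP(W_{k,r}\ge l_k)\le\Bigl(\frac{erk^2}{nl_k}\Bigr)^{l_k}\lesssim\frac{k^22^{-\sqrt k}}n\ . \]
Let $k^*$ be the largest $k$ with $W_{k,r}\ge l_k$, or $1$ if there is none. Since $\sum_kl_k/\lambda_k=O(1)$ and $W_{k,r}\le k$, we have $\Lambda\le2\log k^*+C$. Hence
\[ e^{6\Lambda}\lesssim1+\sum_kk^{12}1_{\{W_{k,r}\ge l_k\}}\ , \]
which proves \eqref{Lam}.

Write $L_{n,r}=L'+\tau_2W_{2,r}$. For $n>3r$ we have $W_{2,r}\le1$, and $W_{k,r}/\lambda_k\le2/3$ for $k\ge3$. Also $\sum_k(W_{k,r}/\lambda_k)^2$ is bounded. Given the partitions, $e^{5L'/4}$ therefore has expectation
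\[ \prod_{k\ge3}\Bigl(1-\frac{5W_{k,r}}{4\lambda_k}\Bigr)^{-1}\lesssim e^{5\Lambda/4}\ . \]
Outside $\Omega'$ we have $W_{k,r}/\lambda_k\le1/10$ for all $k$, so there the conditional expectation of $e^{6L_{n,r}}$ is $O(e^{6\Lambda})$. With $x':=x+2/r$, \eqref{Lam} now gives
\begin{align*}
\PP(X>x)&=\E\bigl(\min(1,e^{L'-x'});W_{2,r}=1\bigr)+O(n^{-1}e^{-5x/4}+e^{-6x})\\
&=e^{-x'}\E(e^{L'};W_{2,r}=1)+O(n^{-1}e^{-5x/4}+e^{-6x})\ .
\end{align*}
In the second line we used $0\le e^z-\min(1,e^z)\le e^{5z/4}$. The error is $o(e^{-x}/n)$, uniformly for $x\ge\frac14\log n$. So $\PP(X>x)=c_ne^{-x}+o(e^{-x}/n)$ with $c_n$ not depending on $x$. Case 2, applied at $x=\frac14\log n$, shows that $c_n\sim6/n$. \qed

\section{Proof of Theorem \ref{T4}}\label{S6}

Again take $s=r$ and $X:=L_{n,r}-2/r$. We use Step 1 of Section \ref{S3} with $t=e_r$, and the usual exponential martingale. Our aim is to show that
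\begin{equation}\label{lap}
\log\E e^{-zX}\sim w:=\frac{4z^2}n\log\frac nz\ ,\qquad\text{if }z=o(n)\text{ and }w\to\infty\ .
\end{equation}
Note that these conditions force $z\to\infty$.

By \eqref{Q}, the martingale differences $\Delta_k:=\E_{k-1}X-\E_kX$ are
\[ \Delta_k=\Bigl(\tau_k-\frac1{\lambda_k}\Bigr)W_{k,r}+d-\frac2{k-1}\Bigl(t(A)+t(A')-\frac{2W_{k,r}}k\Bigr)\ . \]
From \eqref{q} and \eqref{q2} we get
\[ \E_k\Delta_k^2=\frac{8W_{k,r}}{k^3}+O\Bigl(\frac{S_k^2}{k^4}\Bigr)\ ,\qquad|\Delta_k|\lesssim(1+\lambda_k\tau_k)\Bigl(\frac{S_k}{k^2}+\frac{I_1}k\Bigr)\ . \]
Let $K:=\lceil C_1z\rceil$ with $C_1$ a large constant, and let $z/2\le z'\le2z$. For $k>K$, Taylor expansion gives
\[ \log\E_ke^{-z'\Delta_k}=\frac{4z'^2W_{k,r}}{k^3}+O\Bigl(\frac{z^2S_k^2+z^3S_k}{k^4}\Bigr)\ . \]
The length of order $r$ accumulated from level $K$ on is nonnegative. By \eqref{Q} its conditional mean is $O(S_K/K)$. Hence $0\le\log\E_Ke^{-z'(X-\E_KX)}\lesssim S_K$. Define
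\[ \mathcal K(z'):=\sum_{k>K}\log\E_ke^{-z'\Delta_k}+\log\E_Ke^{-z'(X-\E_KX)}\ . \]
Successive conditioning shows that $\E e^{-z'X-\mathcal K(z')}=1$. By \eqref{mean} and $S_k\le k$,
\[ \mathcal K(z')=\Bigl(\frac{z'}z\Bigr)^2w+O\Bigl(\frac{z^2}n+\mathcal U\Bigr)\ ,\qquad\mathcal U:=|W_K-m_K|+z^2\sum_{k>K}\frac{|W_k-m_k|}{k^3}\ . \]
The second part of $\mathcal U$ is a combination of the variables $z^2(Kk)^{-1}|W_k-m_k|$ with weights $K/k^2$, which sum to at most $1$. So Jensen's inequality, Cauchy--Schwarz and Lemma \ref{L5} give, for every fixed $\lambda>0$,
\[ \log\E e^{\lambda\mathcal U}\lesssim1+z^2/n=o(w)\ . \]
For conjugate exponents $p,p'$ with $1<p\le2$, H\"older's inequality now yields
\begin{align*}
\E e^{-zX}&\le\bigl(\E e^{p'\mathcal K(pz)/p}\bigr)^{1/p'}=e^{pw+o(w)}\ ,\\
1&\le\bigl(\E e^{-zX}\bigr)^{1/p}\bigl(\E e^{-p'\mathcal K(z/p)}\bigr)^{1/p'}=\bigl(\E e^{-zX}\bigr)^{1/p}e^{-w/p^2+o(w)}\ .
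\end{align*}
Letting $p\downarrow1$ proves \eqref{lap}.

Now let $x$ be as in the theorem, and put
\[ z_0:=\frac{nx}{8\log(1/x)}\ ,\qquad w_0:=\frac{z_0x}2=\frac{nx^2}{16\log(1/x)}\ . \]
Then $z_0=o(n)$, $w_0\to\infty$ and $\log(n/z_0)\sim\log(1/x)$. By \eqref{lap},
\[ \log\E e^{-cz_0X}\sim c^2w_0\qquad\text{for every }c>0\ . \]
Markov's inequality with $c=1$ gives $\log\PP(X<-x)\le-w_0+o(w_0)$. For the converse fix $c>1$ and tilt the law by $e^{-cz_0X}$. Markov's inequality with parameters slightly above and below $c$ shows that $-X/x\to c$ in probability under the tilted law. Hence
\[ \log\PP(X<-x)\ge c^2w_0-2c^2w_0+o(w_0)\ . \]
Letting $c\downarrow1$ completes the proof. \qed

\end{document}
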